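\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\se}{\mathsf e}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1.}}

\begin{document}

\title[No pinning in arbitrary domains]{No pinning for low temperature Ising polymers in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A low temperature contour is pushed away from the boundary of its domain by entropy, and may be pulled towards it by the terms of the cluster expansion. Ioffe, Shlosman and Toninelli showed that entropy wins when the boundary is flat. We show that it wins in every domain: up to a constant factor, the boundary interaction affects the partition function less than moving the boundary by one lattice unit. The potentials need only be bounded by a small multiple of $e^{-\beta}$, which is optimal up to the constant. For Lipschitz boundaries the partition functions with and without the interaction are comparable in the same domain, and in the regime of the earlier theorem their ratio tends to one as $\beta\to\infty$. We also prove that any number of non-crossing contours cannot bind to one another.
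\end{abstract}

\maketitle

\section{Introduction}

Phase boundaries of the planar Ising model and level lines of the $(2+1)$-dimensional SOS model are described at low temperature by lattice paths with weights
\[
w(\gamma)=\exp\Big[-\beta|\gamma|+\sum_B\Phi(B,\gamma)\Big].
\]
The potentials $\Phi$ are small, non-local and of either sign. Near the boundary of the system, or near another contour, they are replaced by different potentials $\tilde\Phi$. The difference may be attractive, and one needs to know that it does not pin the contour. Smallness alone does not decide this, because along a lattice axis the transversal variance per step is itself only of order $e^{-\beta}$.

Ioffe, Shlosman and Toninelli \cite{IST} treated half-planes. They assumed that clusters of diameter $k\ge1$ have weight at most $e^{-\chi\beta(k+1)}$ with $\chi>1/2$, and that the surface tension has the symmetries of the lattice. They proved that the ratio of the two partition functions lies between constants $c_1(\beta)$ and $c_2(\beta)$. Caddeo, Kim and Lubetzky \cite{CKL} extended this to a box and deduced a Brownian excursion limit. For self-avoiding paths without self-interaction above a horizontal wall, Caputo, Martinelli and Toninelli \cite{CMT1} located the pinning threshold at order $e^{-\beta}$, even for polynomially decaying wall potentials.

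Two questions remained. The first concerns walls which are not flat, such as those obtained by revealing part of a configuration. Chen and Lubetzky \cite{CL} point out that the method of \cite{IST} seems hard to extend even to nearly flat walls. The second concerns attraction between several contours. It was raised in \cite{IST} and discussed again in \cite{IV,CHKS}. For height functions both difficulties have been circumvented by monotonicity \cite{CLMST,CMT2,CL,CHKS}, and there are results specific to Potts and random-cluster interfaces \cite{IOVW,DA,DGO}.

Our main result, Theorem~\ref{thm:main}, holds for an arbitrary domain and uses neither correlation inequalities nor lattice symmetries other than translations. In this generality the two partition functions need not be comparable in the same domain, since a contour confined to a narrow channel collects a reward proportional to its length. What is true is that the reward is paid for by widening the domain by one lattice unit. Theorem~\ref{thm:lip} draws the consequence for Lipschitz walls and contains the comparison of \cite{IST}. Theorem~\ref{thm:many} deals with several contours.

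As in \cite{IST}, the contour is replaced by an effective random walk. Ours comes from a lace expansion \cite{BS} (see \cite{U} for attractive interactions) rather than from Ornstein--Zernike theory. It has no preferred direction and can follow a wall of any shape. We then show that the expected time this walk spends near the wall before first crossing it is bounded, and conclude by the iteration of Khas'minskii \cite{Kh}. The bound comes from moving steps of the walk from one side of a given time to the other. This preserves the weight whatever the drift, and replaces the fluctuation identities used in \cite{IST}.

\section{The Main Result}

\subsection{The contour ensemble}
We identify the dual lattice with $\Z^2$, write $|\cdot|$ for the $\ell^1$-norm, and set $\lambda=e^{-\beta}$. A \emph{path} $\omega=(\omega_0,\dots,\omega_n)$ is a nearest-neighbour sequence, with edges $e_j=\{\omega_{j-1},\omega_j\}$, length $|\omega|=n\ge0$ and subpaths $\omega[s,t]$. It is a \emph{contour} if its edges are distinct and it obeys the usual splitting rule: whenever $\omega_i=\omega_j$ with $0<i<j<n$, the edges $e_j,e_{j+1}$ are on the same side of the line of slope $+1$ through $\omega_j$. Subpaths and reversals of contours are contours.

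Let $B$ range over finite lattice rectangles, possibly degenerate, and let $|B|$ be the $\ell^1$-diameter. We say that $B$ \emph{touches} an edge if it contains one of its endpoints. A \emph{potential} is a family of real numbers $\Phi(B,\omega)$ which depend on $\omega$ only through the set of its edges touched by $B$, and vanish if this set is empty. Put
\begin{equation}\label{eq:norm}
\|\Phi\|=\sup_{z}\sum_{B\ni z}K^{|B|}\sup_\omega|\Phi(B,\omega)|,\qquad K=2^{16}.
\end{equation}
Throughout, $\Phi$ is translation invariant and
\[
w(\gamma)=\lambda^{|\gamma|}\exp\sum_B\Phi(B,\gamma).
\]

\subsection{The modified potential landscape}
A \emph{domain} $D$ is any set of edges of $\Z^2$. Its vertices are the endpoints of its edges. The \emph{wall} $\partial D$ is the set of endpoints of the edges not in $D$, and $d(z)$ is the $\ell^1$-distance from $z$ to $\partial D$. A rectangle is \emph{interior} if it does not meet $\partial D$. The \emph{enlargement} $D^+$ consists of the edges both of whose endpoints are within distance $1$ of a vertex of $D$.

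Let $\tilde\Phi$ be any potential which agrees with $\Phi$ on interior rectangles, and let $\tilde w$ be the corresponding weight. Define
\[
Z_D(x,y)=\sum_{\gamma:x\to y,\ \gamma\subset D}w(\gamma),\qquad
\tilde Z_D(x,y)=\sum_{\gamma:x\to y,\ \gamma\subset D}\tilde w(\gamma),
\]
the sums being over contours. We write $G(x,y)$ for $Z_D(x,y)$ when $D$ is the whole lattice. The small parameter is
\[
\eps=e^{-\beta}+e^{\beta}\big(\|\Phi\|+\|\tilde\Phi\|\big).
\]

\begin{theorem}\label{thm:main}
There are absolute constants $\eps_0,C>0$ with the following property. Let $\eps\le\eps_0$, and let $D_0,D,D_1$ be domains with $D_0^+\subset D$ and $D^+\subset D_1$. Then for all $x\ne y$,
\[
(1+C\eps)^{-1}Z_{D_0}(x,y)\le\tilde Z_D(x,y)\le(1+C\eps)\,Z_{D_1}(x,y).
\]
\end{theorem}

For an integer $M\ge1$, call $D$ \emph{$M$-Lipschitz} if, up to a lattice symmetry, it consists of the edges with both endpoints in $\{z:z_2\ge f(z_1)\}$ for an $M$-Lipschitz function $f$. Every half-plane is $1$-Lipschitz.

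\begin{theorem}\label{thm:lip}
Let $\eps\le\eps_0$ and $\Delta=e^\beta\|\tilde\Phi-\Phi\|$. For every domain $D$ and all $x\neq y$ connected in $D$,
\begin{equation}\label{eq:frac}
\Big|\log\frac{\tilde Z_D(x,y)}{Z_D(x,y)}\Big|\le C\Delta\Big(1+\log\frac{Z_{D^+}(x,y)}{Z_D(x,y)}\Big).
\end{equation}
If $D$ is $M$-Lipschitz, the left hand side is at most $CM\beta\Delta$, uniformly in $x$ and $y$.
\end{theorem}

\subsection{Several contours}
Fix a domain $D$ and points $x_i\ne y_i$, $1\le i\le n$. Let $\cN$ be a non-empty family of $n$-tuples $\underline\gamma$ of contours $\gamma_i:x_i\to y_i$ in $D$, of one of the following two kinds.
\begin{itemize}
\item[(a)] \emph{Edge-disjoint.} No two contours of a tuple share an edge.
\item[(b)] \emph{Ordered.} Each $\gamma_i$ crosses the strip $[0,N]\times\mathbb R$ from left to right and meets its sides only at $x_i$ and $y_i$. Moreover $S(\gamma_1)\subset\dots\subset S(\gamma_n)$, where $S(\gamma)$ is the set of faces of the strip below $\gamma$.
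\end{itemize}
In (b), ``below'' refers to the simple curve obtained by rounding the corners of $\gamma$ at its double points. Ordered contours may share edges, as SOS level lines do.

Let $m_B$ be the number of contours which meet $B$. The contours interact with each other and with the wall through $\Psi(\underline\gamma)=\sum_BI(B,\underline\gamma)$, where
\[
|I(B,\underline\gamma)|\le\fb(B)\,\big(m_B-\1_{\{B\text{ interior}\}}\big)_+ ,\qquad
\|\fb\|=\sup_z\sum_{B\ni z}K^{|B|}\fb(B).
\]
Let $Z_\cN$ and $\tilde Z_\cN$ be the sums over $\cN$ of $\prod_iw(\gamma_i)$ and of $e^{\Psi}\prod_iw(\gamma_i)$, and put $G_i=G(x_i,y_i)$.

\begin{theorem}\label{thm:many}
Let $\Delta=e^\beta\|\fb\|$ and $\eps=e^{-\beta}+e^\beta\|\Phi\|+\Delta\le\eps_0$. Then, with constants independent of $n$,
\[
\tilde Z_\cN\le(1+C\eps)^n\prod_{i}G_i,\qquad
\Big|\log\frac{\tilde Z_\cN}{Z_\cN}\Big|\le C\Delta\Big(n+\log\frac{\prod_iG_i}{Z_\cN}\Big).
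\]
\end{theorem}

By the first bound, the contours cannot lower their free energy by sticking together. By the second, the interaction leaves the surface tension unchanged whenever the constraint $\cN$ does. For fixed $n$, it changes the partition function by a bounded factor whenever the constraint does.

\subsection{Examples, applications and perspectives}
\subsubsection*{The setting of \cite{IST}}
Group the clusters of \cite{IST} according to the smallest rectangle which contains them. This gives a potential in our sense, extended by zero to edge sets which do not occur. We read the decay assumption of \cite{IST} as a bound, up to a factor $C^k$, on the total weight of the clusters of diameter $k$ through a site. Some such reading is needed for the sums over clusters to converge.

Then $\|\Phi\|,\|\tilde\Phi\|\le Ce^{-2\chi\beta}$ for large $\beta$. If $\chi>1/2$, Theorem~\ref{thm:lip} gives, for every half-plane and all endpoints,
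\[
\tilde Z_D/Z_D=1+O\big(\beta e^{-(2\chi-1)\beta}\big).
\]
The borderline $\chi=1/2$ is also covered if the decay bound carries a small prefactor. The ratio is then bounded. For the Ising and SOS models the standard cluster estimates (see \cite{DKS} and \cite[Section 2]{CKL}) give norms $O(e^{-4\beta})$.

\subsubsection*{Rough walls}
Let $\mathbb H_j$ be the set of edges in $\{z_2\ge j\}$. Suppose $\mathbb H_h\subset D\subset\mathbb H_0$, so that the wall may have arbitrary spikes, holes and overhangs up to height $h$. Then $\tilde Z_D$ lies between $Z_{\mathbb H_{h+1}}$ and $Z_{\mathbb H_{-1}}$, up to factors $1+C\eps$ which do not depend on $h$.

\subsubsection*{Sharpness}
The following example is essentially that of \cite{IST}. Take $D=\mathbb H_0$ and $\Phi=0$. Let $\tilde\Phi$ give a reward $3\lambda$ for each vertex of the horizontal axis visited by the contour, so that $\|\tilde\Phi\|=3e^{-\beta}$. The straight path gives $\tilde Z_D(0,N\se_1)\ge\lambda^Ne^{3\lambda N}$. Summing over all paths, with $e^h=(1-5\lambda/2)/\lambda$, gives
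\[
G(0,N\se_1)\le e^{-hN}\sum_{n\ge0}\big[\lambda(e^h+e^{-h}+2)\big]^n=C(\lambda)\,\lambda^N(1-5\lambda/2)^{-N}.
\]
For small $\lambda$ the ratio $\tilde Z_D/G$ grows exponentially. Hence the scale $e^{-\beta}$ in Theorem~\ref{thm:main} cannot be improved. Nor can the wall be left in place: if $D$ is a single row, an arbitrarily small reward makes $\tilde Z_D/Z_D$ exponentially large.

\subsubsection*{What is not proved}
We do not identify the best value of $\eps_0$. For several contours whose endpoints are at bounded distance from one another, Theorem~\ref{thm:many} excludes pinning but does not show that $\tilde Z_\cN/Z_\cN$ is bounded. Area tilts are not considered.

\subsection{Organization of the paper}
Section~\ref{sec:ref} reduces Theorems~\ref{thm:main} and~\ref{thm:lip} to Theorem~\ref{thm:ref}, in which the wall acts through a one-body potential. Section~\ref{sec:lace} expands the weights into irreducible pieces. Section~\ref{sec:walk} builds the effective walk and deduces Theorem~\ref{thm:ref} from Proposition~\ref{prop:walk}, which is proved in Section~\ref{sec:fluct}. Section~\ref{sec:many} proves Theorem~\ref{thm:many}.

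\smallskip\noindent\textbf{Notation.} Constants $c,C$ are absolute and may change from line to line. ``Small'' means smaller than an absolute constant. We set $\theta=2^{-1/2}$, and $\dist_\Lambda$ is the graph distance in a domain $\Lambda$. Kernels on $\Z^2$ are compared entrywise and normed as operators on $\ell^\infty$. Functions are identified with diagonal kernels.

\section{Reformulation of the Main Result}\label{sec:ref}

By \eqref{eq:norm}, for every edge $e$ and every $r$,
\begin{equation}\label{eq:tail}
\sum_{B\text{ touches }e,\ |B|\ge r}\ \sup_\omega|\Phi(B,\omega)|\le2\|\Phi\|K^{-r}.
\end{equation}
In particular, adding or deleting an edge changes $\sum_B\Phi(B,\omega)$ by at most $4\|\Phi\|$. Define
\[
L_D(\omega)=\sum_{j=1}^{|\omega|}16^{-d(\omega_j)}.
\]
A non-interior rectangle which touches $e_j$ has $|B|\ge d(\omega_j)-1$. Hence, for any potential,
\begin{equation}\label{eq:onebody}
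\sum_{B\text{ not interior}}|\Phi(B,\omega)|\le2K\|\Phi\|\,L_D(\omega).
\end{equation}

\begin{theorem}\label{thm:ref}
There is an absolute constant $\eps_1>0$ such that the following holds. Let $\lambda\le\eps\le\eps_1$, $\eta=\lambda\eps$ and $\|\Phi\|\le\eta$. If $D^+\subset D'$ and $x\ne y$, then
\[
\sum_{\gamma:x\to y,\ \gamma\subset D}w(\gamma)e^{\eta L_D(\gamma)}
\le(1+C\eps)\sum_{\gamma:x\to y,\ \gamma\subset D'}w(\gamma)e^{-\eta L_D(\gamma)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:onebody}, $|\log(\tilde w/w)|\le2K\lambda\eps L_D$. Apply Theorem~\ref{thm:ref} with $2K\eps$ in place of $\eps$. The pair $(D,D_1)$ gives the upper bound. The pair $(D_0,D)$ gives the lower bound, because $D_0\subset D$ implies $L_{D_0}\ge L_D$.
\end{proof}

We shall twice use the following consequence of Jensen's inequality:
\begin{equation}\label{eq:jensen}
|\Psi|\le\alpha U,\quad0\le\alpha\le1\qquad\Longrightarrow\qquad|\log\E e^\Psi|\le\alpha\log\E e^U .
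\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $\E$ refer to the law proportional to $w$ on contours from $x$ to $y$ in $D$. Put $U=\lambda\eps_1L_D$. Theorem~\ref{thm:ref} with $\eps=\eps_1$ gives $\E e^U\le CZ_{D^+}/Z_D$. By \eqref{eq:onebody}, $|\log(\tilde w/w)|\le(2K\Delta/\eps_1)U$. Thus \eqref{eq:frac} follows from \eqref{eq:jensen}.

If $D$ is $M$-Lipschitz, there is an axis-parallel vector $u$ of length $M$ with $D^+ +u\subset D$, and the segment from any vertex $x$ of $D$ to $x+u$ lies in $D$. So $Z_{D^+}(x,y)\le Z_D(x+u,y+u)$.

Let $\gamma\subset D$ be a contour from $x+u$ to some point $y'$, and let $j$ be the time of its last visit to the segment $[x,x+u]$. Follow the segment from $x$ to $\gamma_j$ and then follow the rest of $\gamma$. The result is a contour $\gamma'$ with $w(\gamma)\le(2\lambda)^j(2/\lambda)^Mw(\gamma')$. Given $\gamma'$ and $j$, there are at most $4^j$ choices for $\gamma$. Therefore
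\[
Z_D(x+u,y')\le2(2/\lambda)^MZ_D(x,y').
\]
The same argument applies at the other endpoint. Hence $\log(Z_{D^+}/Z_D)\le CM\beta$.
\end{proof}

\section{Irreducible decomposition of the weights}\label{sec:lace}

In Sections~\ref{sec:lace}--\ref{sec:fluct} we prove Theorem~\ref{thm:ref}. We may assume that $x$ is a vertex of $D$ and that $\partial D\neq\varnothing$. For every path put
\[
H_\pm(\omega)=\sum_{B\text{ interior}}\Phi(B,\omega)\pm(2K+1)\eta L_D(\omega).
\]
Let $w_\pm(\omega)=\lambda^{|\omega|}e^{H_\pm(\omega)}$ for contours and $w_\pm(\omega)=0$ for other paths. By \eqref{eq:onebody}, $we^{\eta L_D}\le w_+$ and $we^{-\eta L_D}\ge w_-$. So it is enough to show that
\begin{equation}\label{eq:target}
Z^+_D(x,y)\le(1+C\eps)Z^-_{D'}(x,y),
\end{equation}
where $Z^\pm_\Lambda(x,y)$ is the total $w_\pm$-weight of the paths from $x$ to $y$ in $\Lambda$.

Fix a sign and a domain $\Lambda\supset D$, and write $H=H_\pm$. The construction below, with Lemmas~\ref{lem:link} and~\ref{lem:pi}, applies also to the original weight $w$ on the whole lattice, which is the case $\partial D=\varnothing$. We mark that case with a subscript $0$.

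\subsection{The expansion}
Given $\omega$ and $s<t$, let $c(s,t)=0$ if one of the following holds, and $c(s,t)=1$ otherwise:
\begin{itemize}
\item $e_t=e_j$ for some $s<j<t$;
\item $\omega_{t-1}=\omega_j$ for some $s<j<t-1$, and $e_{t-1},e_t$ violate the splitting rule.
\end{itemize}
Set
\[
r(s,t)=\lambda\,c(s,t)\exp\big\{H(\omega[s,t])-H(\omega[s,t-1])\big\}\in[0,2\lambda].
\]
Then $w_\pm(\omega[s,s'])=\prod_{s<t\le s'}r(s,t)$.

Let $n=|\omega|$, and for $a<b\le n$ put $F(a,b)=\prod_{b<t\le n}r(a,t)$. Telescoping the difference of two products gives
\[
F(a,b)=w_\pm(\omega[b,n])+\sum_{t=b+1}^n\Big(\prod_{b<s<t}r(a,s)\Big)\big(r(a,t)-r(b,t)\big)F(b,t).
\]
We iterate this identity, starting from $w_\pm(\omega)=r(0,1)F(0,1)$. For $n\ge1$ we obtain
\begin{equation}\label{eq:renewal}
w_\pm(\omega)=\sum_{k=1}^n\pi(\omega[0,k])\,w_\pm(\omega[k,n]),
\end{equation}
where the irreducible weight of a path of length $n$ is
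\begin{equation}\label{eq:pi}
\pi(\omega)=r(0,1)\sum\ \prod_{i=1}^{m-1}\Big[\big(r(t_{i-1},t_{i+1})-r(t_i,t_{i+1})\big)\prod_{t_i<s<t_{i+1}}r(t_{i-1},s)\Big].
\end{equation}
The sum is over $m\ge1$ and $0=t_0<t_1<\dots<t_m=n$ with $t_1=1$. It has at most $2^n$ terms. Each term is a product of $n$ factors of modulus at most $2\lambda$.

\subsection{Bounds on the irreducible weights}
Each difference in \eqref{eq:pi} either is small or reveals a shortcut inside $\Lambda$.

\begin{lemma}\label{lem:link}
Let $\omega\subset\Lambda$ and $a<b<t$. There is $j\in[a,b]$ such that $\xi=t-j-\dist_\Lambda(\omega_j,\omega_t)\ge0$ satisfies
\[
|r(a,t)-r(b,t)|\,\lambda^\xi\le C\eta\lambda K^{-(t-b)}.
\]
\end{lemma}

\begin{proof}
Suppose $c(a,t)\ne c(b,t)$. Then there is $j\in[a,b]$ such that either $\omega_j=\omega_t$ and $t-j\ge2$, or $\omega_j=\omega_{t-1}$ and $t-j\ge3$. In both cases $\xi\ge\max(2,t-j-1)$. Since $\lambda\le1/K$ and $\lambda^2\le\eta$, we get $\lambda^\xi\le\eta K^{3-(t-j)}$, which suffices.

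Suppose $c(a,t)=c(b,t)$. Choose $j\in[a,b]$ minimizing $\ell=\dist_\Lambda(\omega_j,\omega_t)$. The difference of the $r$'s is at most $2\lambda$ times the modulus of
\[
H(\omega[a,t])-H(\omega[a,t-1])-H(\omega[b,t])+H(\omega[b,t-1]).
\]
The one-body terms cancel here. An interior rectangle $B$ contributes only if it touches both $e_t$ and one of $e_{a+1},\dots,e_b$. All edges touched by $B$ are in $\Lambda$, so this forces $\ell\le|B|+1$. By \eqref{eq:tail} the difference is at most $C\eta\lambda K^{-\ell}$. Finally, $K^{-\ell}\lambda^\xi\le K^{-(t-j)}$.
\end{proof}

\begin{lemma}\label{lem:pi}
If $\omega\subset\Lambda$ has length $n\ge1$, then
\[
|\pi(\omega)-\lambda\1_{\{n=1\}}|\le C\eta\,64^{-n}\lambda^{\dist_\Lambda(\omega_0,\omega_n)}.
\]
\end{lemma}

\begin{proof}
For $n=1$, $\pi(\omega)=\lambda e^{O(\eta)}$. Let $n\ge2$ and fix a term of \eqref{eq:pi}. Either the odd or the even indices $i$ form a non-empty set $\mathcal I$ with $\sum_{i\in\mathcal I}(t_{i+1}-t_i)\ge(n-1)/2$.

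For $i\in\mathcal I$, Lemma~\ref{lem:link} gives $j_i\in[t_{i-1},t_i]$ and $\xi_i$. The intervals $[j_i,t_{i+1}]$, $i\in\mathcal I$, have disjoint interiors. Replacing the corresponding subpaths by geodesics of $\Lambda$ shows that
\[
\dist_\Lambda(\omega_0,\omega_n)\le n-\sum_{i\in\mathcal I}\xi_i.
\]
As $C\eta\le1$, the term is at most
\[
(2\lambda)^n\prod_{i\in\mathcal I}C\eta K^{-(t_{i+1}-t_i)}\lambda^{-\xi_i}\le C\eta\,2^nK^{-n/2}\lambda^{\dist_\Lambda(\omega_0,\omega_n)}.
\]
There are at most $2^n$ terms, and $4K^{-1/2}=1/64$.
\end{proof}

Let $\sA_\Lambda$ be the adjacency kernel of $\Lambda$, and define $Q_\Lambda$ by
\[
\lambda\sA_\Lambda(x,y)+Q_\Lambda(x,y)=\sum_{\omega:x\to y,\ \omega\subset\Lambda,\ |\omega|\ge1}\pi(\omega).
\]
The analogous kernel built from $\pi_0$ on the whole lattice is translation invariant, and we write it as $Q(y-x)$. Let $\ell_z$ be the shortest path from $0$ to $z$ which makes its horizontal steps first. Put
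\[
\hat Q_\Lambda(x,y)=Q(y-x)\,\1_{\{x+\ell_{y-x}\subset\Lambda\}}.
\]

\begin{lemma}\label{lem:Q}
We have $|Q(z)|\le C\eta(\lambda/4)^{|z|}$ and
\[
|Q_\Lambda(x,y)-\hat Q_\Lambda(x,y)|\le C\eta\,\theta^{d(x)}(\lambda/4)^{\dist_\Lambda(x,y)}.
\]
\end{lemma}

\begin{proof}
There are $4^n$ paths of length $n$ from a given point, so the first bound follows from Lemma~\ref{lem:pi}.

Write $d=d(x)$ and $\varrho=\dist_\Lambda(x,y)$. Note that $\varrho=|y-x|$ whenever $\hat Q_\Lambda(x,y)\ne0$. By Lemma~\ref{lem:pi}, the paths of length $n>d/4$ contribute to either kernel at most
\[
C\eta\lambda^\varrho\sum_{n\ge\max(\varrho,d/4)}16^{-n}\le C\eta(\lambda/4)^\varrho\,\theta^d .
\]
A path from $x$ to $y$ of length $1\le n\le d/4$ lies in $D$, and if there is such a path then $x+\ell_{y-x}\subset D$. These paths therefore appear in both kernels. They stay at distance at least $3d/4$ from the wall, so $|r-r_0|\le C\eta\lambda8^{-d}$ along them. By \eqref{eq:pi} and $4^{-d}\le256^{-n}$,
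\[
|\pi(\omega)-\pi_0(\omega)|\le C\eta\,n(4\lambda)^n8^{-d}\le C\eta\,n\,64^{-n}\lambda^n2^{-d}.
\]
Summing over these paths, all of which have $n\ge\varrho$, completes the proof.
\end{proof}

\section{Effective random walk}\label{sec:walk}

A \emph{letter} is a path $\sigma$ from $0$ with $|\sigma|\ge1$. Given summable weights $p(\sigma)\ge0$, define
\[
\sP_\Lambda(x,y)=\sum_\sigma p(\sigma)\,\1_{\{x+\sigma\subset\Lambda,\ x+\sigma\text{ ends at }y\}}.
\]
The next statement involves neither $\beta$ nor self-avoidance.

\begin{proposition}\label{prop:walk}
Assume that $p(\sigma)\ge1$ for the four letters of length one, and let $m\ge2+\sum_\sigma p(\sigma)$. Let $D^+\subset D'$, and let $V=\delta\theta^d$ with $\delta\ge0$ small. Then for every vertex $x$ of $D$ and every $y$,
\[
(m-V-\sP_D)^{-1}(x,y)\le(1+C\delta)\,(m+V-\sP_{D'})^{-1}(x,y).
\]
The constants do not depend on $p$, $m$ or the domains.
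\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ref}]
Summing \eqref{eq:renewal} over paths gives $Z^\pm_\Lambda=(1-\lambda\sA_\Lambda-Q_\Lambda)^{-1}$. The kernel $Q_\Lambda$ has no definite sign, and we absorb it into half of the nearest-neighbour term. This plays the role of the positivity transformation in \cite[Section 3]{IST}. Put
\[
\sS_\Lambda=\sum_{n\ge0}(\lambda\sA_\Lambda/2)^n,\qquad\sT_\Lambda=\sS_\Lambda-1+Q_\Lambda\sS_\Lambda .
\]
Then $(1-\lambda\sA_\Lambda-Q_\Lambda)\sS_\Lambda=1-\sT_\Lambda$, so that
\begin{equation}\label{eq:ST}
Z^\pm_\Lambda=\sS_\Lambda(1-\sT_\Lambda)^{-1}.
\end{equation}

Replacing $Q_\Lambda$ by $\hat Q_\Lambda$ in $\sT_\Lambda$ gives exactly $q+\sP_\Lambda$, where $q=Q(0)=O(\eta)$ and
\[
p(\sigma)=(\lambda/2)^{|\sigma|}+\sum_{j=0}^{|\sigma|}\1_{\{\sigma[0,j]=\ell_{\sigma_j}\}}Q(\sigma_j)(\lambda/2)^{|\sigma|-j}.
\]
These weights depend neither on $\Lambda$ nor on the sign. By Lemma~\ref{lem:Q}, $p(\sigma)=(\lambda/2)^{|\sigma|}(1+O(\eta))$. In particular $p(\sigma)\ge\frac12(\lambda/2)^{|\sigma|}$, and hence $\sS_\Lambda\le1+2\sP_\Lambda$.

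Since $(\lambda\sA_\Lambda/2)^n\sS_\Lambda\le\sS_\Lambda$, Lemma~\ref{lem:Q} also gives
\[
|\sT_\Lambda-q-\sP_\Lambda|\le C\eta\theta^d\sum_{n\ge0}(\lambda\sA_\Lambda/4)^n\sS_\Lambda\le v\,(1+\sP_\Lambda),
\]
where $v=C'\eta\theta^d$ for an absolute constant $C'$.

On kernels $\sT$ of norm less than one with $1+\sT\ge0$, the map
\[
\sT\mapsto(1-\sT)^{-1}=\sum_{n\ge0}2^{-n-1}(1+\sT)^n
\]
is non-negative and increasing. Therefore
\begin{align*}
(1-\sT_\Lambda)^{-1}&\le\Big(\frac{1-q-v}{1+v}-\sP_\Lambda\Big)^{-1}(1+v)^{-1}\le(1-q-3v-\sP_\Lambda)^{-1},\\
(1-\sT_\Lambda)^{-1}&\ge\Big(\frac{1-q+v}{1-v}-\sP_\Lambda\Big)^{-1}(1-v)^{-1}\ge(1-q+3v-\sP_\Lambda)^{-1}.
\end{align*}

Use the first line for $(+,D)$ and the second for $(-,D')$. Apply Proposition~\ref{prop:walk} with the weights $4p/\lambda$, with $m=4(1-q)/\lambda$, and with $V=12v/\lambda$. Then $\delta=C\eps$. The row $\sS_D(x,\cdot)$ is supported on vertices of $D$, and $\sS_D\le\sS_{D'}$. So \eqref{eq:ST} yields \eqref{eq:target}.
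\end{proof}

\section{Fluctuation estimates and proof of Proposition~\ref{prop:walk}}\label{sec:fluct}

Let $g=(m+V-\sP_D)^{-1}$ and $g'=(m+V-\sP_{D'})^{-1}$, so that $0\le g\le g'$.

\begin{lemma}\label{lem:key}
For $\delta$ small, every vertex $x$ of $D$ and every $y$,
\[
\sum_zg(x,z)\,\theta^{d(z)}\,g'(z,y)\le Cg'(x,y).
\]
\end{lemma}

This implies the proposition. Indeed, $g(x,\cdot)$ is supported on vertices of $D$, so the lemma can be iterated:
\[
(m-V-\sP_D)^{-1}(x,y)=\sum_{n\ge0}\big[(2gV)^ng\big](x,y)\le\sum_{n\ge0}(2C\delta)^ng'(x,y).
\]

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $x$ and $y$, and write
\[
Z=g'(x,y),\qquad f(z)=g(x,z)g'(z,y),\qquad\mathcal M=\sum_zf(z)\theta^{d(z)}<\infty.
\]

Let the letters arrive at the points of independent Poisson processes with rates $p(\sigma)$. Start from $X_0=x$. When $\sigma$ arrives at time $s$, the walk traces the path $X_{s-}+\sigma$, and $X_s$ is its endpoint. Let $\tau$ be the first time at which the traced path is not contained in $D$. For $T>0$ put
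\[
\rho=\exp\Big(-\int_0^TV(X_s)\,ds\Big)\1_{\{X_T=y,\text{ all paths traced up to time }T\text{ lie in }D'\}}.
\]
With $\kappa=m-\sum_\sigma p(\sigma)$, the Feynman--Kac formula and the Markov property give, for $F\ge0$,
\begin{equation}\label{eq:FK}
\begin{split}
Z&=\int_0^\infty e^{-\kappa T}\,\E\rho\;dT,\\
\sum_zf(z)F(z)&=\int_0^\infty e^{-\kappa T}\,\E\Big[\rho\int_0^T\1_{\{t<\tau\}}F(X_t)\,dt\Big]dT .
\end{split}
\end{equation}

\step1 \emph{A set of rarely visited sites.}
For each edge not in $D$, choose an endpoint at which $f$ is smallest. Let $O$ be the set of chosen sites. We claim that
\begin{equation}\label{eq:O}
\dist(z,O)\le d(z)+1,\qquad\sum_{o\in O}f(o)\le Z/2 .
\end{equation}
The first statement is clear. For the second, let $\{z,z'\}\notin D$. If one endpoint is not a vertex of $D$, then $f$ vanishes there. Otherwise the edge belongs to $D'$, and $\sP_{D'}-\sP_D$ is at least $1$ at both $(z,z')$ and $(z',z)$. The edge then contributes to $[g(\sP_{D'}-\sP_D)g'](x,y)$ at least
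\[
g(x,z)g'(z',y)+g(x,z')g'(z,y)\ge2\sqrt{f(z)f(z')}\ge2\min\{f(z),f(z')\}.
\]
Since $g(\sP_{D'}-\sP_D)g'=g'-g\le g'$, the claim follows.

\step2 \emph{Switches.}
From the arrivals of each of the four letters $\pm\se_1,\pm\se_2$, split off a Poisson process of rate one. Call these arrivals \emph{free steps}. Fix $T$ and $t\in(0,T)$, and assume that $n=\lfloor\min(t,T-t)\rfloor\ge4$.

For $1\le k\le n$ and $i\in\{1,2\}$, the \emph{cell} $(k,i)$ consists of the free steps $\pm\se_i$ at times $s$ with $k-1<|s-t|\le k$. Each such step has a sign, a distance $|s-t|$, and a side (before or after $t$). Given the signs and distances, the sides are independent fair coins. We attach a \emph{switch} to each cell as follows.
\begin{itemize}
\item \emph{Type I: the cell is empty, or has exactly one step of each sign.} If it is empty, draw two auxiliary independent uniform distances in $(k-1,k]$, one for each sign. The switch has five states: the empty cell, and the four ways of choosing the two sides. Each has probability $e^{-4}$. So the switch is uniform given the type and the two distances.
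\item \emph{Type II: all other cells.} The switch is the side of the step closest to $t$. It is uniform on two states.
\end{itemize}
Let $\mathcal G$ be generated by all the randomness other than the states of the switches. Given $\mathcal G$, the switches are independent and uniform, and
\[
X_t=\text{const}+\zeta_1+\dots+\zeta_n .
\]
Here the $i$-th coordinate of $\zeta_k$ is a function of switch $(k,i)$. In type I it has the law $(\frac15,\frac35,\frac15)$ on $\{-1,0,1\}$. In type II it is uniform on $\{0,1\}$ or on $\{-1,0\}$. Let $\E_k$ denote averaging over all switches with first index at most $k$, and $\E^{(k)}$ averaging over the two switches with first index $k$.

A \emph{move} of a switch is the change of state in type II, or a change from or to the empty state in type I. Any two states are joined by at most two moves. A move of switch $(k,i)$ shifts $X$ by $\se_i$ or by $-\se_i$ on a subinterval of $[t-k,t+k]$, and leaves it unchanged elsewhere.

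\step3 \emph{The cost of a move.}
For $0\le k\le n$ put $h_k=\rho\1_{\{\tau>t+k\}}$ and
\[
J_k=\rho\Big[\1_{\{|\tau-t|\le k\}}+\int_{t-k}^{t+k}\1_{\{s<\tau\}}V(X_s)\,ds\Big].
\]
Let $X'$ be obtained from $X$ by a move of switch $(k,i)$, and suppose $h_k(X)>0$. Every vertex traced by $X'$ during $[t-k,t+k]$ is within distance $1$ of a vertex of $D$. So all paths traced by $X'$ up to time $T$ lie in $D'$. This is where one unit of enlargement is needed.

Also $X'_T=y$, $\tau(X')\ge t-k$ and $V(X'_s)\le2V(X_s)$. Hence
\[
\rho(X)-\rho(X')\le2\rho(X)\int_{t-k}^{t+k}V(X_s)\,ds,\qquad\rho(X')-h_k(X')\le J_k(X').
\]
Adding these, and then exchanging the roles of $X$ and $X'$, we find that in all cases
\[
|h_k(X)-h_k(X')|\le2\big(J_k(X)+J_k(X')\big).
\]
Each switch is uniform on at most five states. Averaging over the two switches in turn gives
\begin{equation}\label{eq:poincare}
\E\big|h_k-\E^{(k)}h_k\big|\le C\,\E J_k .
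\end{equation}

\step4 \emph{A test function.}
We work conditionally on $\mathcal G$. Let $W=\zeta_1+\dots+\zeta_4$, with law $\mu$ supported in $[-4,4]^2$. There is a $5\times5$ square $\Gamma$ of sites on which $\mu\ge5^{-8}$. Let $\mathcal L_b$, $b\in\Gamma$, be the Lagrange basis on $\Gamma$ for polynomials of degree at most $4$ in each variable. Define
\[
\nu_0(a)=\sum_{u\in\Z^2}\theta^{|u|}\mu(a+u),\qquad
\psi(b)=\frac{\1_{\{b\in\Gamma\}}}{\mu(b)}\sum_a\nu_0(a)\mathcal L_b(a),\qquad
\nu=\nu_0-\mu\psi ,
\]
with $\psi=0$ off $\Gamma$. Then $|\psi|\le C$ and $|\nu(a)|\le C\theta^{|a|}$. By construction, $\nu$ annihilates all polynomials of total degree at most $4$. The test function is
\[
\varphi=\sum_{o\in O}\theta^{|X_t-o|}-\psi(W)\1_{\{X_t\in O\}},\qquad\varphi_k=\E_k\varphi,\qquad\varphi_0=\varphi .
\]
By \eqref{eq:O},
\begin{equation}\label{eq:dom}
\theta^{d(X_t)+1}\le\varphi+C\1_{\{X_t\in O\}}.
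\end{equation}
We claim that
\begin{equation}\label{eq:smooth}
|\varphi_k|\le C(1+k)^{-5/2},\qquad0\le k\le n .
\end{equation}

Since $|\varphi|\le C$, we may take $k\ge9$. Let $\mu_k$ be the law of $\zeta_5+\dots+\zeta_k$, and put $R=X_t-\zeta_1-\dots-\zeta_k$, which is not affected by $\E_k$. Then
\[
\varphi_k=\sum_{o\in O}(\nu*\mu_k)(o-R),\qquad\text{so}\qquad|\varphi_k|\le\|\nu*\mu_k\|_1 .
\]
Write $\nabla_i\phi=\phi(\cdot-\se_i)-\phi$. By Newton's formula,
\[
\mu_k(\cdot-a)=\sum_{|\alpha|\le4}\binom{a_1}{\alpha_1}\binom{a_2}{\alpha_2}\nabla^\alpha\mu_k+\text{error},
\]
where the error has $\ell^1$-norm at most $C(1+|a|)^5\max_{|\alpha|=5}\|\nabla^\alpha\mu_k\|_1$. The main terms vanish when summed against $\nu(a)$. It remains to show that $\|\nabla^\alpha\mu_k\|_1\le Ck^{-5/2}$ for $|\alpha|=5$.

Split $\zeta_5,\dots,\zeta_k$ into five groups of size at least $ck$. The sum over one group has independent coordinates. The law of each coordinate is log-concave, hence unimodal. Its characteristic function is bounded by $e^{-cks^2}$ on $[-\pi,\pi]$, so its largest atom is at most $Ck^{-1/2}$. The first differences of such a law have $\ell^1$-norm at most $Ck^{-1/2}$. Placing one of the five differences on each group proves \eqref{eq:smooth}.

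\step5 \emph{Telescoping.}
Since $\varphi_k=\E^{(k)}\varphi_{k-1}$,
\[
\E[h_{k-1}\varphi_{k-1}]-\E[h_k\varphi_k]=\E\big[(h_{k-1}-h_k)\varphi_{k-1}\big]+\E\big[(h_k-\E^{(k)}h_k)\varphi_{k-1}\big].
\]
We have $0\le h_{k-1}-h_k\le J_k$. Sum over $k$ and use \eqref{eq:poincare}, \eqref{eq:dom} and \eqref{eq:smooth}. This gives
\[
\E\big[\rho\1_{\{t<\tau\}}\theta^{d(X_t)}\big]\le C\sum_{k=1}^nk^{-5/2}\,\E J_k+\frac{C\,\E\rho}{(1+n)^{5/2}}+C\,\E\big[\rho\1_{\{t<\tau,\,X_t\in O\}}\big].
\]
For $n<4$ the same bound holds trivially, thanks to the middle term.

Now integrate over $t\in(0,T)$. The middle term contributes at most $C\,\E\rho$, and
\[
\int_k^{T-k}J_k\,dt\le2k\,\rho\Big(1+\delta\int_0^T\1_{\{s<\tau\}}\theta^{d(X_s)}\,ds\Big).
\]
The series $\sum_kk^{-3/2}$ converges. Integrating over $T$ as in \eqref{eq:FK} and using \eqref{eq:O}, we arrive at
\[
\mathcal M\le CZ+C\delta\mathcal M .
\]
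For $\delta$ small this gives $\mathcal M\le CZ$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:lip} and~\ref{thm:ref}.

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

Let $U_i$ be the sum of $\fb(B)$ over the rectangles which meet both $\gamma_i$ and $\partial D\cup\gamma_1\cup\dots\cup\gamma_{i-1}$. Then $|\Psi|\le\sum_iU_i$. It suffices to prove that, for $\eps$ below some absolute constant $\eps_2$,
\begin{equation}\label{eq:many}
\sum_{\underline\gamma\in\cN}\prod_{i=1}^nw(\gamma_i)e^{U_i}\le(1+C\eps)^n\prod_{i=1}^nG_i .
\end{equation}
The first assertion is then immediate. For the second, take $\eps_0\le\eps_2/2$. Apply \eqref{eq:many} to the multiple of $\fb$ which has norm $\lambda\eps_2/2$, and use \eqref{eq:jensen} with $\alpha=2\Delta/\eps_2$.

\subsection{Edge-disjoint contours}
Fix $\gamma_1,\dots,\gamma_{n-1}$, and let $D_n$ be $D$ with their edges removed. Then $\gamma_n\subset D_n$. As in \eqref{eq:onebody}, $U_n\le2K\|\fb\|L_{D_n}(\gamma_n)$. Theorem~\ref{thm:ref}, with $D'$ the whole lattice, bounds the sum over $\gamma_n$ by $(1+C\eps)G_n$. Induction on $n$ gives \eqref{eq:many}.

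\subsection{Ordered contours}
Here $\gamma_i$ may run along $\gamma_{i-1}$, and a thin diagonal part of $\gamma_{i-1}$ need not forbid any nearby edge to $\gamma_i$. We remove such parts by a Peierls argument.

\step1 \emph{Only neighbours matter.}
Suppose $B$ meets $\gamma_i$ and $\gamma_j$ with $j<i$. Then $B$ contains a corner of a face in $S(\gamma_j)\subset S(\gamma_{i-1})$. It also contains a corner of a face of the strip outside $S(\gamma_i)\supset S(\gamma_{i-1})$. So $B$ meets $\gamma_{i-1}$. We may therefore define $U_i$ using only $\partial D\cup\gamma_{i-1}$, with $\gamma_0=\varnothing$.

\step2 \emph{Cores.}
Let $\gamma$ cross the strip as in (b). Call a double point a \emph{neck} if $\gamma$ turns left there at both visits. These are the double points at which the region below the rounded curve passes between two diagonal faces. The \emph{loop} of a neck is the closed subpath between the two visits, rooted at the neck.

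At each neck, join the two rounded corners by a short segment. These segments are disjoint cross-cuts of the simply connected lower region. Each of them cuts off a bounded part of that region, bounded by the corresponding loop. Hence the time intervals of two loops are nested or disjoint. Call the maximal loops \emph{blobs}. Erasing any set of blobs produces a contour with the same endpoints and a smaller set $S$, whose blobs are the remaining ones. Erasing all of them produces the \emph{core} $\gamma^\circ$, which has no necks.

Consequently $S(\gamma^\circ)$ is infinite and connected through edges. Let $F(\gamma^\circ)$ be the set of edges shared by two faces of $S(\gamma^\circ)$. Every vertex of $\gamma^\circ$ is a corner of a face of $S(\gamma^\circ)$, and so is within distance $1$ of an endpoint of an edge of $F(\gamma^\circ)$. Every edge of $\gamma_i$ borders a face outside $S(\gamma_i)\supset S(\gamma_{i-1}^\circ)$. Therefore
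\begin{equation}\label{eq:relaxed}
\gamma_i\subset D_i,\qquad\text{where } D_1=D\text{ and }D_i=D\setminus F(\gamma_{i-1}^\circ)\text{ for }i\ge2.
\end{equation}
Let $\Xi_n$ be the sum of $\prod_iw(\gamma_i)e^{U_i}$ over all tuples of crossing contours, with the given endpoints, which satisfy \eqref{eq:relaxed}. As in the edge-disjoint case, $\Xi_1\le(1+C\eps)G_1$. It remains to show that $\Xi_n\le(1+C\eps)G_n\Xi_{n-1}$.

\step3 \emph{Averaging over blobs.}
Fix $\gamma_1,\dots,\gamma_{n-2}$ and the core $\gamma^\circ$ of $\gamma_{n-1}$. This determines $D_n$. Fix also $\gamma_n\subset D_n$. Let $\E$ refer to the law proportional to $w(\gamma_{n-1})e^{U_{n-1}}$ on the contours in $D_{n-1}$ with core $\gamma^\circ$.

Erasing specified blobs is an injective operation. It preserves both the core and the constraint, and it multiplies the weight by at least $(2\lambda)^{-1}$ per erased edge. So the probability that given rooted loops $\ell_1,\dots,\ell_k$ are all blobs is at most $\prod_j(2\lambda)^{|\ell_j|}$.

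Let $Y(\ell)$ be the sum of $\fb(B)$ over the rectangles which meet both $\ell$ and $\gamma_n$. Then $Y(\ell)\le\|\fb\|\,|\ell|\,K^{-\dist(\ell,\gamma_n)}\le|\ell|$. If $\ell$ is rooted at $z$, it follows that
\[
e^{Y(\ell)}-1\le\|\fb\|\,|\ell|\,(eK)^{|\ell|}K^{-\dist(z,\gamma_n)}.
\]
Put $\Sigma=\sum_{z\in\gamma^\circ}K^{-\dist(z,\gamma_n)}$. Expanding the product over blobs, we get for small $\lambda$
\[
\E\prod_{\text{blobs }\ell}e^{Y(\ell)}\le\exp\sum_\ell(2\lambda)^{|\ell|}\big(e^{Y(\ell)}-1\big)\le e^{\|\fb\|\Sigma}.
\]
The rectangles which meet $\gamma^\circ$ contribute at most $\|\fb\|\Sigma$ to $U_n$. Those which meet $\partial D$ contribute at most $2K\|\fb\|L_{D_n}(\gamma_n)$.

Every vertex of $\gamma^\circ$ is within distance $1$ of $\partial D_n$. Hence, for every site $z'$,
\[
\sum_{z\in\gamma^\circ}K^{-|z-z'|}\le C\,16^{-\dist(z',\partial D_n)},
\]
and so $\Sigma\le CL_{D_n}(\gamma_n)$. Altogether,
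\[
\E e^{U_n}\le\exp\big(C\|\fb\|L_{D_n}(\gamma_n)\big).
\]
Multiply by $w(\gamma_n)$ and sum over $\gamma_n\subset D_n$. By Theorem~\ref{thm:ref} the result is at most $(1+C\eps)G_n$. Thus $\Xi_n\le(1+C\eps)G_n\Xi_{n-1}$, and \eqref{eq:many} follows.\qed

\begin{thebibliography}{99}
\bibitem{BS} D. Brydges and T. Spencer, Self-avoiding walk in 5 or more dimensions, \emph{Comm. Math. Phys.} 97 (1985).
\bibitem{CKL} P. Caddeo, Y. H. Kim and E. Lubetzky, On level line fluctuations of SOS surfaces above a wall, \emph{Forum Math. Sigma} 12 (2024), arXiv:2309.09106.
\bibitem{CLMST} P. Caputo, E. Lubetzky, F. Martinelli, A. Sly and F. L. Toninelli, Scaling limit and cube-root fluctuations in SOS surfaces above a wall, \emph{J. Eur. Math. Soc.} 18 (2016).
\bibitem{CMT1} P. Caputo, F. Martinelli and F. L. Toninelli, Multi-level pinning problems for random walks and self-avoiding lattice paths, arXiv:1410.2694.
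\bibitem{CMT2} P. Caputo, F. Martinelli and F. L. Toninelli, On the probability of staying above a wall for the $(2+1)$-dimensional SOS model at low temperature, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem{CHKS} J. Chen, M. Hegde, Y. H. Kim and C. Serio, The 1:2:3 scaling relation for SOS level lines, arXiv:2612.07964.
\bibitem{CL} J. Chen and E. Lubetzky, The limiting law of the Discrete Gaussian level lines, arXiv:2509.04333.
\bibitem{DA} L. D'Alimonte, Entropic repulsion and scaling limit for a finite number of non-intersecting subcritical FK interfaces, arXiv:2307.14767.
\bibitem{DGO} M. Dober, A. Glazman and S. Ott, Discontinuous transition in 2D Potts: II. Wetting and Brownian watermelon, arXiv:2604.21669.
\bibitem{DKS} R. Dobrushin, R. Koteck\'y and S. Shlosman, \emph{Wulff Construction: A Global Shape from Local Interaction}, Amer. Math. Soc., 1992.
\bibitem{IOVW} D. Ioffe, S. Ott, Y. Velenik and V. Wachtel, Invariance principle for a Potts interface along a wall, \emph{J. Stat. Phys.} 180 (2020).
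\bibitem{IST} D. Ioffe, S. Shlosman and F. L. Toninelli, Interaction versus entropic repulsion for low temperature Ising polymers, \emph{J. Stat. Phys.} 158 (2015), arXiv:1407.3592.
\bibitem{IV} D. Ioffe and Y. Velenik, Low-temperature interfaces: prewetting, layering, faceting and Ferrari--Spohn diffusions, arXiv:1611.00658.
\bibitem{Kh} R. Z. Khas'minskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959).
\bibitem{U} D. Ueltschi, A self-avoiding walk with attractive interactions, arXiv:math/0202248.
\end{thebibliography}

\end{document}
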